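# A short proof of the fourth-order Cherrier–Escobar theorem on the half-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case, Lin, McKeown, Ndiaye and Yang proved that the half-ball in $\mathbb R^4$ has conformal metrics whose whole Gauss–Bonnet integrand is a constant on the corner, and that the normal derivatives of the conformal factor can be prescribed. We give a short, self-contained proof. The solution is written down from three harmonic functions: one integral of a rational function and two Poisson integrals. The first of these alone gives such a metric that is real-analytic up to the corner.

## 1. Introduction

For $x\in\mathbb R^4$ put
$$
w=x_4,\qquad \sigma=\tfrac12(1-|x|^2),\qquad E=x\cdot\nabla,\qquad e=(0,0,0,1).
$$
Let $B=\{\sigma>0\}$ be the unit ball and $H=\{w>0\}$ the upper half-space. The closed half-ball $X=\overline B\cap\overline H$ has a round face $M=X\cap\partial B$, a flat face $N=X\cap\partial H$, and a corner $\Sigma=M\cap N$. The inward unit normals of the faces are $\mu_M=-E$ and $\mu_N=\partial_w$. The inward unit normals of $\Sigma$ in $M$ and in $N$ are $\nu_M=\partial_w$ and $\nu_N=-E$.

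Write $\Delta_S$ and $\Delta'$ for the Laplacians of $S^3=\partial B$ and $\mathbb R^3=\partial H$. The Chang–Qing operators [3] of the two faces are
$$
P_Mu=\tfrac12\mu_M\Delta u+\Delta_S\mu_Mu-\Delta_Su,\qquad
P_Nu=\tfrac12\mu_N\Delta u+\Delta'\mu_Nu .
$$
The problem studied in [2] is
$$
\Delta^2\omega=0\ \text{ in the interior of }X,\qquad P_M\omega=-2\ \text{ on }M,\qquad P_N\omega=0\ \text{ on }N, \tag{1}
$$
$$
\nu_M\mu_M\omega+\nu_N\mu_N\omega-\nu_M\omega=\tfrac\pi2\ \text{ on }\Sigma. \tag{2}
$$
When $\omega|_\Sigma=0$, these equations say that $e^{2\omega}|dx|^2$ has zero $Q$-curvature, zero $T$-curvature on both faces, and constant corner curvature $U=\pi$ in the sense of McKeown [6].

**Theorem.** *Let $0<\alpha<1$, and let $\psi\in C^{2,\alpha}(M)$ and $\varphi\in C^{2,\alpha}(N)$ satisfy*
$$
\nu_M\psi=\tfrac\pi4,\qquad \nu_N\varphi-\varphi=\tfrac\pi4\qquad\text{on }\Sigma. \tag{3}
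$$
*Then there is a solution $\omega\in C^3(X)$ of (1) and (2) with $\omega|_\Sigma=0$ and*
$$
\mu_M\omega=\psi,\qquad \mu_N\omega=\varphi. \tag{4}
$$
*Any two $C^3(X)$ solutions of (1) and (4) differ by a constant. In particular, the solution vanishing on $\Sigma$ is unique.*

On a closed domain, $C^m$ means that the derivatives of order at most $m$ extend continuously to the boundary.

### Previous work

This is Theorem A of Case, Lin, McKeown, Ndiaye and Yang [2], who state it for smooth data and note that $C^{2,\alpha}$ data suffice. Theirs is the only proof I know of. It has two main analytic steps.

1. A particular solution of (1) is built as a series of zonal harmonics. Its sum is not $C^4$ at the corner, and showing that it is $C^3$ takes a delicate convergence theorem.
2. The normal derivatives are corrected by solving a fourth-order problem on the ball. This uses spherical harmonic expansions, the Lopatinskii–Shapiro condition, Schechter's estimates in fractional $L^p$ Sobolev spaces, and embedding theorems. The flat face is then handled by conformal covariance.

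### What is new

We obtain the solution as
$$
\boxed{\ \omega=w\,h_0+\sigma\,a+w\,b,\qquad
h_0(x)=-2\int_0^1\frac{1-t^2}{1+t^2}\,\frac{dt}{|e+tx|^2}\ } \tag{5}
$$
where $a$ and $b$ are ordinary Poisson integrals on $B$ and $H$.

The main new ingredients are the function $h_0$ and the divergence formula (7) below. The particular solution $wh_0$ is visibly smooth, and (7) reduces its verification to the fundamental theorem of calculus. The same formula treats the correction on the flat face without any conformal covariance of the boundary operators. The $C^3$ regularity comes from a single estimate on the Poisson kernel, proved below. No series, Sobolev spaces or higher-order elliptic theory are used.

As a by-product, the geometric problem has a solution that is real-analytic on a neighbourhood of $X$, whereas Theorem A of [2] provides $C^3$ solutions.

From [2] I keep the plan of correcting a particular solution one face at a time by reflection, the form $\sigma a$ of the correction on $M$, and the energy argument for uniqueness. Biharmonic functions of the form $\sigma h$ and $wh$ go back to Almansi [1]. See Chen and Zhang [4] for the associated biharmonic Poisson kernels. The estimate in Lemma 3 is a classical one of Kellogg type [5].

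## 2. Three identities

Extend the tangential Laplacians to $\mathbb R^4$ by
$$
\Delta_S=|x|^2\Delta-E(E+2),\qquad \Delta'=\Delta-\partial_w^2 .
$$
The angular operator $\Delta_S$ commutes with multiplication by radial functions. The boundary operators become third-order operators with polynomial coefficients:
$$
P_M=-\tfrac12E\Delta-\Delta_S(E+1),\qquad P_N=\tfrac12\partial_w\Delta+\Delta'\partial_w .
$$
Write $\nabla_S$ and $\operatorname{div}_S$ for the gradient and divergence on $S^3$. There we have
$$
\nabla_Sw=e-wx,\qquad |\nabla_Sw|^2=1-w^2,\qquad \Delta_Sw=-3w .
$$

**Lemma 1.** *Let $h$ be harmonic on an open set $\Omega\subset\mathbb R^4$. Then $\sigma h$ and $wh$ are biharmonic, and on $\Omega$*
$$
P_M(\sigma h)=-\sigma\,\Delta_S(E+3)h,\qquad P_N(wh)=w\,\Delta'\partial_wh. \tag{6}
$$
*With $k=(E+1)h$, we have on $\Omega\cap S^3$*
$$
\mu_M(wh)=-wk,\qquad P_M(wh)=-\operatorname{div}_S\big(w\nabla_Sk+2k\nabla_Sw\big). \tag{7}
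$$

*Proof.* The functions $\Delta(\sigma h)=-2(E+2)h$ and $\Delta(wh)=2\partial_wh$ are harmonic, which proves the first claim.

The first formula in (6) follows from
$$
-\tfrac12E\Delta(\sigma h)=E(E+2)h=-\Delta_Sh,\qquad (E+1)(\sigma h)=\sigma(E+3)h-h .
$$
The second follows from $P_N(wh)=\partial_w^2h+\Delta'(h+w\partial_wh)$ and $\Delta h=0$.

For (7), let $u=wh$. Then $Eu=wk$, which gives the first formula. It also gives, on $S^3$,
$$
\Delta_Su=\Delta u-(E+2)(wk)=2\partial_wh-wEk-3wk .
$$
Since $\frac12E\Delta u=E\partial_wh$ and $(E+2)\partial_wh=\partial_wk$, we get
$$
\tfrac12E\Delta u+\Delta_Su=(\partial_wk-wEk)-3wk=\operatorname{div}_S(k\nabla_Sw).
$$
Adding $\Delta_SEu=\operatorname{div}_S\nabla_S(wk)$ gives the formula for $-P_Mu$. ∎

## 3. A particular solution

Put $R=|e+tx|^2=1+2tw+t^2|x|^2$. For $0\le t\le1$ and $w>-1$ we have $R>0$, and $1/R$ is harmonic in $x$. So the function $h_0$ in (5) is harmonic, hence real-analytic, on the neighbourhood $\{w>-1\}$ of $X$. Let $k_0=(E+1)h_0$.

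**Lemma 2.** *The function $wh_0$ solves (1), and $k_0=-\pi/4$ on $\Sigma$.*

*Proof.* By Lemma 1, $wh_0$ is biharmonic and $P_N(wh_0)=0$ on $N$.

Since $(E+1)R^{-1}=(1-t^2|x|^2)R^{-2}$, on $M$ we have
$$
k_0=-2\int_0^1\frac{(1-t^2)^2}{1+t^2}\,\frac{dt}{R^2},\qquad R=1+2tw+t^2 .
$$
Setting $w=0$ and $t=\tan\theta$ gives
$$
k_0|_\Sigma=-2\int_0^{\pi/4}\cos^2 2\theta\,d\theta=-\frac\pi4 .
$$

On $M$ we also have $w\nabla_S(R^{-2})+2R^{-2}\nabla_Sw=2(1+t^2)R^{-3}\nabla_Sw$. Hence (7) gives
$$
P_M(wh_0)=4\int_0^1(1-t^2)^2\operatorname{div}_S\big(R^{-3}\nabla_Sw\big)\,dt .
$$
With $A=2t+(1+t^2)w$, direct differentiation shows that
$$
\operatorname{div}_S\big(R^{-3}\nabla_Sw\big)=-\frac{3w}{R^3}-\frac{6t(1-w^2)}{R^4}=-\frac{3A}{R^4},
\qquad
\partial_t\,\frac{1-t^2}{R}=-\frac{2A}{R^2}.
$$
The integrand is therefore an exact derivative:
$$
P_M(wh_0)=2\int_0^1\partial_t\left[\Big(\frac{1-t^2}{R}\Big)^{3}\right]dt=2(0-1)=-2. \qquad ∎
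$$

For $\omega=wh_0$ the left side of (2) equals $-2k_0=\pi/2$, and $\omega|_\Sigma=0$. Thus $e^{2wh_0}|dx|^2$ is a real-analytic metric on $X$ with $Q=0$, $T=0$ and $U=\pi$.

## 4. Poisson integrals

Let $(D,d)$ be either $(B,\sigma)$ or $(H,w)$. In both cases the Poisson kernel of $D$ is
$$
K(x,y)=\frac{d(x)}{\pi^2|x-y|^4},\qquad x\in D,\ y\in\partial D .
$$
Since $d(x)\le|x-y|$, and $|x-y|\le 2$ in the ball, we have $|\nabla_x^mK|\le C_m|x-y|^{-3-m}$.

The next lemma says that multiplying a Poisson integral by $d$ gains a derivative.

**Lemma 3.** *Let $F$ be bounded and locally $C^{2,\alpha}$ on $\partial D$, and let $h(x)=\int_{\partial D}K(x,y)F(y)\,dy$. Then $u=d\cdot h$ is biharmonic in $D$ and lies in $C^3(\overline D)$. On $\partial D$ its inward normal derivative is $F$, and it satisfies $P_Mu=0$ if $D=B$, and $P_Nu=0$ if $D=H$.*

*Proof.* Let $x$ range over a bounded subset of $D$. Let $p$ be a nearest point of $\partial D$ and put $\delta=|x-p|$. We show that
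$$
|\nabla^3h(x)|\le C\delta^{\alpha-1}. \tag{8}
$$
Taylor's theorem and the boundedness of $F$ give a polynomial $q$ on $\mathbb R^4$, of degree at most $2$, with
$$
|F(y)-q(y)|\le C|y-p|^{2+\alpha}\quad\text{for all }y\in\partial D,
$$
where $C$ is independent of $p$. Moreover $\int_{\partial D}\nabla_x^3K\;q\,dy=0$, for the following reasons.

* On $B$, the Poisson integral of $q$ is the harmonic polynomial $q+\frac14(\Delta q)\sigma$, which has degree at most $2$.
* On $H$, the kernel is a harmonic function of $x-y$. So each of its third $x$-derivatives is a linear combination of terms $\partial_{y_i}\partial_{y_j}\partial_{x_l}K$ with $i,j\le3$. Two integrations by parts, whose boundary terms on $|y|=r$ are $O(1/r)$, leave a multiple of $\int\partial_{x_l}K\,dy=\partial_{x_l}1=0$.

Since $\delta+|y-p|\le3|x-y|$, it follows that
$$
|\nabla^3h(x)|=\Big|\int_{\partial D}\nabla_x^3K\,(F-q)\,dy\Big|
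\le C\int_0^\infty(\delta+r)^{\alpha-4}r^2\,dr=C'\delta^{\alpha-1}.
$$
This proves (8).

The function $\delta^{\alpha-1}$ is integrable at $0$, so integrating (8) along normal segments gives $h\in C^2(\overline D)$. Also $d\,|\nabla^3h|\le C\delta^\alpha\to0$ at $\partial D$. By the Leibniz rule $u\in C^3(\overline D)$, and the relevant right side of (6) tends to $0$ at $\partial D$. Lemma 1 gives biharmonicity. Finally, on $\partial D$ we have $h=F$, while $d$ vanishes and has inward normal derivative $1$. So $u$ has inward normal derivative $F$. ∎

## 5. Proof of the theorem

### Existence

Subtract the normal derivatives of $wh_0$ from the data, setting
$$
f=\psi+wk_0\ \text{ on }M,\qquad g=\varphi-h_0\ \text{ on }N .
$$
By (3) and Lemma 2,
$$
\nu_Mf=\tfrac\pi4+k_0=0,\qquad (E+1)g=-\tfrac\pi4-k_0=0\qquad\text{on }\Sigma. \tag{9}
$$
Extend $f$ to $S^3$ as an even function of $w$. Extend $g$ to a bounded function on $\mathbb R^3$ by the Kelvin reflection
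$$
g(y^*)=|y|^2g(y),\qquad y^*=y/|y|^2 .
$$
Equivalently, $|y|g(y)$ is even in $\log|y|$.

The even reflection of a $C^{2,\alpha}$ function with vanishing normal derivative is $C^{2,\alpha}$. By (9) this applies to $f$ and to $|y|g$ near $\Sigma$, so both extensions are locally $C^{2,\alpha}$. Let $a$ be the Poisson integral of $f$ on $B$, and $b$ the Poisson integral of $g$ on $H$. By Lemma 3, $\sigma a$ and $wb$ are biharmonic and lie in $C^3(X)$.

We claim that the boundary values are as follows.

| | $P_M$ on $M$ | $\mu_M$ on $M$ | $P_N$ on $N$ | $\mu_N$ on $N$ |
|---|:-:|:-:|:-:|:-:|
| $wh_0$ | $-2$ | $-wk_0$ | $0$ | $h_0$ |
| $\sigma a$ | $0$ | $f$ | $0$ | $0$ |
| $wb$ | $0$ | $0$ | $0$ | $g$ |

Lemmas 1 and 2 give the first row. Lemma 3 gives the entries for $\sigma a$ on $M$ and for $wb$ on $N$. The remaining entries follow from symmetry. By continuity it suffices to check them off $\Sigma$.

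* The function $\sigma a$ is smooth in $B$ and even in $w$. So $\partial_w(\sigma a)$ and $P_N(\sigma a)$ are odd in $w$, and they vanish on $N$.
* The identity $|x^*-y^*|=|x-y|/(|x||y|)$ gives $K(x^*,y^*)=|x|^2|y|^4K(x,y)$ on $H$. Since $dy^*=|y|^{-6}dy$, a change of variables yields $b(x^*)=|x|^2b(x)$. Applying $E$ at $|x|=1$ gives $-Eb=2b+Eb$. Thus $(E+1)b=0$ on $M\setminus\Sigma$, and (7) gives $\mu_M(wb)=P_M(wb)=0$ there.

Adding the rows shows that $\omega=wh_0+\sigma a+wb$ satisfies (1) and (4). It vanishes on $\Sigma$, where $w=\sigma=0$. Finally, $\nu_M\omega=\mu_N\omega=\varphi$ on $\Sigma$. By (3), the left side of (2) is therefore
$$
\nu_M\psi+\nu_N\varphi-\varphi=\tfrac\pi2 .
$$

### Uniqueness

Let $u\in C^3(X)$ be the difference of two solutions of (1) and (4), and let $\mu$ denote the inward normal on either face. Then $v=\Delta u\in C^1(X)$ is harmonic in the interior, and the boundary conditions read
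$$
\mu u=0\ \text{ on }M\cup N,\qquad \mu v=2\Delta_Su\ \text{ on }M,\qquad \mu v=0\ \text{ on }N .
$$
Apply Green's identity on slightly shrunken copies of $X$ and pass to the limit:
$$
\int_Xv^2=\int_X(v\Delta u-u\Delta v)=\int_{M\cup N}(u\,\mu v-v\,\mu u)
=2\int_Mu\,\Delta_Su=-2\int_M|\nabla_Su|^2 .
$$
The last step has no boundary term because $\nu_Mu=\mu_Nu=0$ on $\Sigma$. Hence $v=0$. So $u$ is harmonic with zero normal derivative, which gives $\int_X|\nabla u|^2=0$. Thus $u$ is constant. ∎
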